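\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\Nop}{\mathcal N}
\newcommand{\Par}{\mathcal P_k}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Znonneg}{\mathbb Z_{\ge0}}
\newcommand{\e}{\mathbf e}
\newcommand{\eps}{\varepsilon}

\title{An elementary proof that normalized skew Schur\\
  polynomials are Lorentzian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show, using Pieri's rule and linear algebra, that normalized skew Schur
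polynomials are Lorentzian.  An induction on quadratic forms gives a local
condition on the weights under which a weighted sum of skew Schur polynomials
has Lorentzian normalization.  Gaussian weights satisfy this condition and
concentrate on a single shape in the limit.  The argument needs no algebraic
geometry or Hodge theory, and it does not assume the result for Schur or
Schubert polynomials.
\end{abstract}

\section{Introduction}

Huh, Matherne, M\'esz\'aros, and St.~Dizier \cite[Theorem~3]{HMMSD} showed that
the normalization of a Schur polynomial is Lorentzian in the sense of
Br\"and\'en and Huh \cite{BH}.  Their conjecture that the same holds for skew
shapes \cite[Conjecture~19]{HMMSD} was proved by Nguyen-Dang \cite{ND} and,
independently, by Zhang \cite{Zhang}.  Both proofs depend on algebraic
geometry.  This paper gives an elementary one.

We use multi-index notation, so that $x^\alpha=\prod_a x_a^{\alpha_a}$,
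$\alpha!=\prod_a\alpha_a!$, and $|\alpha|=\sum_a\alpha_a$.  Unit vectors are
denoted by $\e_1,\e_2,\ldots$.  The \emph{normalization} $\Nop$ is the linear
operator that sends $x^\alpha$ to $x^\alpha/\alpha!$.  We call a real symmetric
matrix, or a symmetric bilinear form on a finite-dimensional real vector space,
\emph{hyperbolic} if it has at most one positive eigenvalue.

A homogeneous polynomial $f\in\R[x_1,\ldots,x_n]$ of degree $d$ with
nonnegative coefficients is \emph{Lorentzian} if its support is $M$-convex and
the Hessian of $\partial^\gamma f$ is hyperbolic for all $\gamma\in\Znonneg^n$
with $|\gamma|=d-2$.  Here $M$-convexity of a set $J$ is the following exchange
property: given $\alpha,\beta\in J$ and $a$ with $\alpha_a>\beta_a$, some $c$
with $\alpha_c<\beta_c$ has $\alpha-\e_a+\e_c\in J$ and $\beta+\e_a-\e_c\in J$.
The full simplex $\{\alpha\in\Znonneg^n:|\alpha|=d\}$ clearly has this
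property.  We need only one fact from the general theory: for fixed $n$ and
$d$, the Lorentzian polynomials, including zero, form a closed set
\cite[Theorem~2.25]{BH}.

\begin{theorem}[\cite{ND,Zhang}]\label{thm:main}
For all partitions $\mu\subseteq\lambda$ and all $n\ge1$, the polynomial
$\Nop\bigl(s_{\lambda/\mu}(x_1,\ldots,x_n)\bigr)$ is Lorentzian.
\end{theorem}

We deduce this from a statement in which the outer shape varies.  Fix $k\ge1$,
and let $\Par\subseteq\Z^k$ be the set of partitions with at most $k$ parts.  A
\emph{weight} is a function $w:\Par\to\R_{>0}$, extended by zero to $\Z^k$.
For $\nu\in\Par$, let $I(\nu)=\{i:\nu+\e_i\in\Par\}$ be the set of rows in
which a box can be added.  Define a symmetric matrix $M_\nu$, indexed by
$I(\nu)$, by
\[
  M_\nu(i,j)=
  \begin{cases}
    w(\nu+2\e_i)+w(\nu+\e_i+\e_{i+1})
      &\text{if $i=j<k$ and $\nu_i=\nu_{i+1}$},\\
    w(\nu+\e_i+\e_j)&\text{otherwise}.
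  \end{cases}
\]
Thus the diagonal entries record the dominoes that can be added to $\nu$, and
the other entries record the pairs of nonadjacent boxes.

\begin{theorem}\label{thm:sums}
Let $w$ be a weight such that $M_\nu$ is hyperbolic for every $\nu\in\Par$.
Let $\mu\in\Par$, $d\ge0$, and $n\ge1$, and put
\[
  F_w=\sum_{\substack{\rho\in\Par,\ \rho\supseteq\mu\\|\rho|=|\mu|+d}}
      w(\rho)\,s_{\rho/\mu}(x_1,\ldots,x_n).
\]
Then $\Nop(F_w)$ is Lorentzian.
\end{theorem}

To prove Theorem~\ref{thm:sums}, we enlarge each Hessian by $k$ coordinates,
one for each row, and restrict the rows in which each letter of a tableau may
occur.  Excluding a letter from one more row splits the enlarged matrix into
two simpler ones, and a short lemma shows that their sum remains hyperbolic.
When no letters are left, we arrive at the matrices $M_\nu$.
Theorem~\ref{thm:main} follows by choosing weights concentrated near $\lambda$.

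The earlier proofs obtain the eigenvalue condition from the Hodge index
theorem, through the Lorentzian property of volume polynomials of nef divisors
\cite[Theorem~4.6]{BH}.  Nguyen-Dang \cite{ND} works with projective bundles
over Richardson varieties.  This shows in addition that
$\Nop(s_{\lambda/\mu})$ is a volume polynomial, which our method does not.
Zhang \cite{Zhang} uses results of Billey, Jockusch, and Stanley \cite{BJS} and
of Ross, S\"u\ss, and Wannerer \cite{RSW} to reduce to a theorem on Schubert
polynomials \cite[Theorem~6]{HMMSD}, whose proof is geometric.  For straight
shapes, Ross and Toma \cite[Section~10.3]{RT} gave a second geometric proof,
and Larson and Stapledon \cite{LS} gave an algebraic proof based on
Hodge--Riemann relations for projective bundle rings.  We know of no earlier
elementary proof, even for $\mu=\varnothing$.

Several of our ingredients have precedents.  Lemma~\ref{lem:sum} is a variant,
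for forms with entries of either sign, of the lemma on sums of log-concave
polynomials of Anari, Liu, Oveis Gharan, and Vinzant \cite[Section~3]{ALOV}.
Induction by lowering one entry of a flag was used by Wachs \cite{Wachs}, and
induction over an enlarged family of hyperbolic matrices is the principle of
the combinatorial atlas of Chan and Pak \cite{CP}.  Our forms are modeled on
intersection pairings on projective bundles, as in \cite{HMMSD,ND}, and their
splitting was suggested by degeneration proofs of Pieri's formula such as
Sottile's \cite{Sottile}.  Approximation by polynomials with full support is a
standard device; see \cite{BH} and \cite[Section~10.3]{RT}.

Section~\ref{sec:sums} contains the induction and the proof of
Theorem~\ref{thm:sums}.  Section~\ref{sec:gaussian} constructs the weights,
proves Theorem~\ref{thm:main}, and recovers the log-concavity of skew Kostka
numbers.

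\section{Lorentzian sums of skew Schur polynomials}\label{sec:sums}

A form is hyperbolic exactly when it is not positive definite on any
two-dimensional subspace.  This has two immediate consequences.
\begin{itemize}
\item[(H1)] A form whose restriction to some hyperplane is zero is hyperbolic.
\item[(H2)] If $B'$ is hyperbolic, $\pi$ is a linear map, and
  $B(p,p)\le B'(\pi p,\pi p)$ for all $p$, then $B$ is hyperbolic.
\end{itemize}

\begin{lemma}\label{lem:sum}
Let $B'$ and $B''$ be hyperbolic forms on $V$.  Suppose that $u,v\in V$ satisfy
\[
  B'(u,q)=B''(v,q)\quad\text{for all $q\in V$},
  \qquad
  B'(u,u+v)>0.
\]
Then $B'+B''$ is hyperbolic.
\end{lemma}

\begin{proof}
The form $B'\oplus B''$ on $V\oplus V$ has at most two positive eigenvalues,
and it restricts to $B'+B''$ on the diagonal $\{(q,q):q\in V\}$.  The vector
$(u,-v)$ is orthogonal to the diagonal, and its square is
$B'(u,u)+B''(v,v)=B'(u,u+v)>0$.  Together with a positive definite plane in the
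diagonal, it would span a positive definite subspace of dimension three.  Hence
no such plane exists.
\end{proof}

For the rest of this section, fix a weight $w$.  Let $y=(y_1,\ldots,y_k)$ and
$\delta=(k-1,\ldots,1,0)$.  There is a unique linear functional
$\Phi:\R[y]\to\R$ that changes sign when two variables are interchanged and
satisfies
\begin{equation}\label{eq:phi}
  \Phi(y^{\rho+\delta})=w(\rho)
\end{equation}
for $\rho\in\Par$.  It vanishes on monomials with a repeated exponent.  Hence
\eqref{eq:phi} holds for every $\rho\in\Znonneg^k$ such that $\rho+\delta$ is
weakly decreasing.

A \emph{flag} of length $n\ge0$ is an integer sequence $b=(b_1,\ldots,b_n)$
with $1\le b_1\le\cdots\le b_n\le k$.  Let $h_r$ be the complete homogeneous
symmetric polynomial of degree $r$, with $h_r=0$ for $r<0$.  For each flag $b$,
extend $\Phi$ linearly to $\R[y][z_1^{\pm1},\ldots,z_n^{\pm1}]$ by
\[
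  \Phi_b\bigl(f(y)\,z^\alpha\bigr)
  =\Phi\Bigl(f(y)\prod_{a=1}^n h_{\alpha_a}(y_1,\ldots,y_{b_a})\Bigr)
  \qquad(\alpha\in\Z^n).
\]
The next lemma says that $\Phi_b$ counts weighted tableaux.

\begin{lemma}\label{lem:pieri}
Let $\nu\in\Par$ and $\alpha\in\Znonneg^n$.  Then
\[
  \Phi_b(y^{\nu+\delta}z^\alpha)
  =\sum_{\rho\in\Par,\ \rho\supseteq\nu}w(\rho)\,K^b_{\rho/\nu,\alpha}>0,
\]
where $K^b_{\rho/\nu,\alpha}$ is the number of semistandard tableaux of shape
$\rho/\nu$ and content $\alpha$ in which each letter $a$ occurs only in the
first $b_a$ rows.
\end{lemma}

\begin{proof}
Write Schur polynomials in $y_1,\ldots,y_i$ as quotients of alternants.
Pieri's rule \cite[Chapter~I, (3.1) and (5.16)]{Macdonald} for the partition
$(\nu_1,\ldots,\nu_i)$ then says that $y^{\nu+\delta}h_r(y_1,\ldots,y_i)$ and
$\sum_\rho y^{\rho+\delta}$ have the same antisymmetrization in
$y_1,\ldots,y_i$.  Here $\rho$ runs over the partitions obtained from $\nu$ by
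adding a horizontal strip of $r$ boxes within the first $i$ rows.  Therefore
\[
  \Phi\bigl(y^{\nu+\delta}h_r(y_1,\ldots,y_i)\,g\bigr)
  =\sum_\rho\Phi(y^{\rho+\delta}g)
\]
whenever $g\in\R[y]$ is symmetric in $y_1,\ldots,y_i$.  Apply this to the
factors $h_{\alpha_a}(y_1,\ldots,y_{b_a})$ in the order $a=1,\ldots,n$.  Since
$b$ is weakly increasing, the product of the remaining factors always has the
required symmetry.  The resulting sequences of horizontal strips are the
tableaux in the statement.  The sum is positive because all the letters may be
placed in the first row.
\end{proof}

We now come to the main step.

\begin{proposition}\label{prop:induction}
Suppose that $M_\nu$ is hyperbolic for every $\nu\in\Par$.  Then, for every
flag $b$ of length $n\ge0$, every $\nu\in\Par$, and every $\gamma\in\Z^n$, the
form
\[
  B_{b,\nu,\gamma}(p,q)=\Phi_b(y^{\nu+\delta}z^\gamma\,pq)
\]
on the real span of $y_1,\ldots,y_k,z_1,\ldots,z_n$ is hyperbolic.
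\end{proposition}

\begin{proof}
Write $B=B_{b,\nu,\gamma}$ and $m=y^{\nu+\delta}z^\gamma$.  If some $\gamma_a$
is negative, then $B$ is zero on the span of the variables other than $z_a$,
and (H1) applies.  For $\gamma\in\Znonneg^n$ we use induction on
$|b|+|\gamma|$, treating all $n$ and $\nu$ at once.

\smallskip\noindent\emph{Case 1: $n=0$.}
If $i\ne j$, or if $i=j\in I(\nu)$, then $\nu+\delta+\e_i+\e_j$ is weakly
decreasing, so $B(y_i,y_j)=w(\nu+\e_i+\e_j)$.  For $i<j$, this is nonzero only
if $i\in I(\nu)$ and either $j\in I(\nu)$ or $j=i+1$.  If $j\notin I(\nu)$,
then $\nu_{j-1}=\nu_j$, and interchanging $y_{j-1}$ and $y_j$ gives
$B(y_j,y_j)=-w(\nu+\e_{j-1}+\e_j)$.  Let $p=\sum_i t_iy_i$.  Using
$2t_it_{i+1}-t_{i+1}^2=t_i^2-(t_i-t_{i+1})^2$, we obtain
\[
  B(p,p)=\sum_{i,j\in I(\nu)}M_\nu(i,j)\,t_it_j
  -\sum_{\substack{i<k\\ \nu_i=\nu_{i+1}}}
     w(\nu+\e_i+\e_{i+1})\,(t_i-t_{i+1})^2.
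\]
Hence $B$ is hyperbolic by (H2).

\smallskip\noindent\emph{Case 2: $n\ge1$ and $b_1=1$.}
Since $h_r(y_1)=y_1^r$ for $r\ge0$, the form $B$ is the pullback, under the
substitution $z_1\mapsto y_1$, of the form in the variables
$y,z_2,\ldots,z_n$ attached to
\[
  (b_2,\ldots,b_n),\qquad \nu+\gamma_1\e_1,\qquad(\gamma_2,\ldots,\gamma_n).
\]
It is hyperbolic by induction and (H2).

\smallskip
In the two remaining cases, $n\ge1$ and $i:=b_1\ge2$.  Let $b'$ be the flag
$b-\e_1$.  The identity
\[
  h_{r+1}(y_1,\ldots,y_i)-y_i\,h_r(y_1,\ldots,y_i)
  =h_{r+1}(y_1,\ldots,y_{i-1})
  \qquad(r\in\Z)
\]
shows that, for every $g\in\R[y][z_1^{\pm1},\ldots,z_n^{\pm1}]$,
\begin{equation}\label{eq:recurrence}
  \Phi_b\bigl((z_1-y_i)\,g\bigr)=\Phi_{b'}(z_1g).
\end{equation}
Taking $g=mz_1^{-1}pq$ gives $B=B'+B''$, where
\[
  B'(p,q)=\Phi_{b'}(m\,pq),
  \qquad
  B''(p,q)=\Phi_b(my_iz_1^{-1}\,pq).
\]
The form $B'=B_{b',\nu,\gamma}$ is hyperbolic by induction.

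\smallskip\noindent\emph{Case 3: $\nu_{i-1}>\nu_i$.}
Now $\nu+\e_i\in\Par$ and $B''=B_{b,\nu+\e_i,\gamma-\e_1}$.  This form is
hyperbolic by induction if $\gamma_1>0$, and by the first paragraph of the
proof if $\gamma_1=0$.  Equation~\eqref{eq:recurrence} with $g=my_iz_1^{-1}q$
and Lemma~\ref{lem:pieri} give, respectively,
\[
  B'(y_i,q)=B''(z_1-y_i,q),
  \qquad
  B'(y_i,z_1)=\Phi_{b'}(y^{\nu+\e_i+\delta}z^{\gamma+\e_1})>0.
\]
So Lemma~\ref{lem:sum} applies with $u=y_i$ and $v=z_1-y_i$.

\smallskip\noindent\emph{Case 4: $\nu_{i-1}=\nu_i$.}
Now $my_i$ is symmetric in $y_{i-1}$ and $y_i$.  Since every $b_a$ is at least
$i$, the functional $\Phi_b$ changes sign when two of $y_1,\ldots,y_i$ are
interchanged.  Each linear form $p$ can be written uniquely as $q+ty_i$, with
$t\in\R$ and $q$ symmetric in $y_{i-1}$ and $y_i$.  Interchanging these two
variables shows that
\[
  B''(q,q)=0,\qquad B(y_i,q)=0,\qquad B(y_i,y_i)=-\Phi_b(my_{i-1}y_i).
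\]
Consequently,
\[
  B(p,p)=B'(q,q)-t^2\,\Phi_b(my_{i-1}y_i).
\]
If $\nu+\e_{i-1}+\e_i\in\Par$, then $\Phi_b(my_{i-1}y_i)>0$ by
Lemma~\ref{lem:pieri}.  Otherwise $i\ge3$ and $\nu_{i-2}=\nu_{i-1}$, so
$my_{i-1}y_i$ is symmetric in $y_{i-2}$ and $y_{i-1}$, and
$\Phi_b(my_{i-1}y_i)=0$.  Either way $B(p,p)\le B'(q,q)$, and (H2) completes
the induction.
\end{proof}

\begin{example}
Take $k=2$, $n=1$, $b=(2)$, $\nu=(1,0)$, and $\gamma=(0)$, and put $A=w(3,0)$
and $C=w(2,1)$.  In the basis $y_1,y_2,z_1$, the decomposition $B=B'+B''$ is
\[
  \begin{pmatrix}A&C&A+C\\ C&0&C\\ A+C&C&A+C\end{pmatrix}
  =\begin{pmatrix}A&C&A\\ C&0&C\\ A&C&A\end{pmatrix}
  +\begin{pmatrix}0&0&C\\ 0&0&0\\ C&0&C\end{pmatrix}.
\]
As in Case~3, the second row of $B'$ is the third row of $B''$ minus its second
row, and the last entry of this row is positive.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:sums}]
Take the flag $b=(k,\ldots,k)$ of length $n$, which imposes no restriction on
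tableaux.  By Lemma~\ref{lem:pieri},
\[
  [x^\alpha]F_w=\Phi_b(y^{\mu+\delta}z^\alpha)>0
  \qquad(\alpha\in\Znonneg^n,\ |\alpha|=d).
\]
Thus the support of $\Nop(F_w)$ is the full simplex, which is $M$-convex.  For
$\gamma\in\Znonneg^n$ with $|\gamma|=d-2$, the $(a,c)$ entry of the Hessian of
$\partial^\gamma\Nop(F_w)$ is
\[
  [x^{\gamma+\e_a+\e_c}]F_w=B_{b,\mu,\gamma}(z_a,z_c).
\]
The Hessian is therefore the restriction of $B_{b,\mu,\gamma}$ to the span of
$z_1,\ldots,z_n$, and it is hyperbolic by Proposition~\ref{prop:induction}.
\end{proof}

\section{Gaussian weights and the main theorem}\label{sec:gaussian}

It remains to find weights that satisfy the hypothesis of
Theorem~\ref{thm:sums} and single out a given $\lambda\in\Par$.  For
$0<\eps\le1/2$, define
\[
  w_\eps(\rho)=\prod_{i=1}^k
     2^{-i(\rho_i-\lambda_i)}\,\eps^{(\rho_i-\lambda_i)^2}
  \qquad(\rho\in\Par).
\]

\begin{proposition}\label{prop:gaussian}
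For the weight $w_\eps$, the matrix $M_\nu$ is hyperbolic for every
$\nu\in\Par$.
\end{proposition}

\begin{proof}
Put $\theta_i=2^{-i}\eps^{2(\nu_i-\lambda_i)+1}$.  Whenever the result is a
partition, adding boxes to $\nu$ in two distinct rows $i$ and $j$ multiplies
its weight by $\theta_i\theta_j$, and adding two boxes in row $i$ multiplies it
by $\eps^2\theta_i^2$.  If $\nu_i=\nu_{i+1}$, then
$\theta_{i+1}=\frac12\eps^{2(\lambda_i-\lambda_{i+1})}\theta_i
\le\frac12\theta_i$.  For distinct $i,j\in I(\nu)$ we therefore have
$M_\nu(i,j)=w_\eps(\nu)\theta_i\theta_j$, while for every $i\in I(\nu)$,
\[
  M_\nu(i,i)\le\bigl(\eps^2+\tfrac12\bigr)w_\eps(\nu)\,\theta_i^2
  \le w_\eps(\nu)\,\theta_i^2.
\]
So $M_\nu$ is a matrix of rank one minus a nonnegative diagonal matrix, and
(H2) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $k\ge1$ with $\lambda\in\Par$, and let $d=|\lambda|-|\mu|$.  By
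Theorem~\ref{thm:sums} and Proposition~\ref{prop:gaussian}, the polynomial
$\Nop(F_{w_\eps})$ is Lorentzian for $0<\eps\le1/2$.  We have
$w_\eps(\lambda)=1$, and $w_\eps(\rho)\to0$ as $\eps\to0$ for each
$\rho\ne\lambda$.  Since the sum defining $F_{w_\eps}$ is finite,
\[
  \Nop\bigl(s_{\lambda/\mu}(x_1,\ldots,x_n)\bigr)
  =\lim_{\eps\to0}\Nop(F_{w_\eps}).
\]
A limit of Lorentzian polynomials is Lorentzian \cite[Theorem~2.25]{BH}.
\end{proof}

Hyperbolicity of the Hessians passes to the limit by continuity of eigenvalues.
The citation in the last line is thus needed only for the $M$-convexity of the
support.  That also follows from the known description of the support of
$s_{\lambda/\mu}$ as the set of lattice points of a permutohedron; see McNamara
\cite[Proposition~3.1]{McNamara} and Monical, Tokcan, and Yong
\cite[Corollary~5.10]{MTY}.

The choice $b=(k,\ldots,k)$ played no special role.  With an arbitrary flag
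$b$, the same proof shows that the flagged skew Schur polynomial
$\sum_\alpha K^b_{\lambda/\mu,\alpha}x^\alpha$ has Lorentzian normalization.
For a geometric treatment of the related Schubert and key polynomials, see
Nguyen-Dang and Wang \cite{NDW}.

Finally, we recover the inequalities of \cite{ND,Zhang} for the skew Kostka
numbers $K_{\lambda/\mu,\alpha}=[x^\alpha]s_{\lambda/\mu}$.

\begin{corollary}
Suppose that $\alpha\in\Znonneg^n$ satisfies $|\alpha|=|\lambda|-|\mu|$, and
that $\alpha_a$ and $\alpha_c$ are positive, where $a\ne c$.  Then
\[
  K_{\lambda/\mu,\alpha}^{\,2}\ge
  K_{\lambda/\mu,\alpha+\e_a-\e_c}\,K_{\lambda/\mu,\alpha-\e_a+\e_c}.
\]
\end{corollary}

\begin{proof}
Let $\gamma=\alpha-\e_a-\e_c$, and restrict the Hessian of
$\partial^\gamma\Nop(s_{\lambda/\mu})$ to the coordinates $a$ and $c$.  The
diagonal entries are the two factors on the right, and the off-diagonal entry
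is $K_{\lambda/\mu,\alpha}$.  If the inequality failed, this restriction would
be positive definite, contrary to Theorem~\ref{thm:main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ALOV}
N.~Anari, K.~Liu, S.~Oveis Gharan, and C.~Vinzant,
Log-concave polynomials III: Mason's ultra-log-concavity conjecture for
independent sets of matroids,
\emph{Proc. Amer. Math. Soc.} 152 (2024); arXiv:1811.01600.

\bibitem{BJS}
S.~C. Billey, W.~Jockusch, and R.~P. Stanley,
Some combinatorial properties of Schubert polynomials,
\emph{J. Algebraic Combin.} 2 (1993), 345--374.

\bibitem{BH}
P.~Br\"and\'en and J.~Huh,
Lorentzian polynomials,
\emph{Ann. of Math. (2)} 192 (2020), 821--891.

\bibitem{CP}
S.~H. Chan and I.~Pak,
Introduction to the combinatorial atlas,
\emph{Expo. Math.} 40 (2022), 1014--1048.

\bibitem{HMMSD}
J.~Huh, J.~P. Matherne, K.~M\'esz\'aros, and A.~St.~Dizier,
Logarithmic concavity of Schur and related polynomials,
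\emph{Trans. Amer. Math. Soc.} 375 (2022), 4411--4427.

\bibitem{LS}
M.~Larson and A.~Stapledon,
Positivity properties of Schur classes,
arXiv:2609.13025.

\bibitem{Macdonald}
I.~G. Macdonald,
\emph{Symmetric Functions and Hall Polynomials}, 2nd ed.,
Oxford University Press, 1995.

\bibitem{McNamara}
P.~R.~W. McNamara,
Necessary conditions for Schur-positivity,
\emph{J. Algebraic Combin.} 28 (2008), 495--507.

\bibitem{MTY}
C.~Monical, N.~Tokcan, and A.~Yong,
Newton polytopes in algebraic combinatorics,
\emph{Selecta Math. (N.S.)} 25 (2019), Paper No.~66.

\bibitem{ND}
K.-H. Nguyen-Dang,
Richardson volume models for skew Schur and skew Schur $P/Q$-functions,
with an appendix by Z.~Wang, arXiv:2608.10516.

\bibitem{NDW}
K.-H. Nguyen-Dang and Z.~Wang,
Chern flow and Chern moment algebras,
arXiv:2609.02850.

\bibitem{RSW}
J.~Ross, H.~S\"u\ss, and T.~Wannerer,
Dually Lorentzian polynomials,
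arXiv:2304.08399.

\bibitem{RT}
J.~Ross and M.~Toma,
On Hodge--Riemann cohomology classes,
arXiv:2106.11285.

\bibitem{Sottile}
F.~Sottile,
Pieri's formula via explicit rational equivalence,
\emph{Canad. J. Math.} 49 (1997), 1281--1298.

\bibitem{Wachs}
M.~L. Wachs,
Flagged Schur functions, Schubert polynomials, and symmetrizing operators,
\emph{J. Combin. Theory Ser. A} 40 (1985), 276--289.

\bibitem{Zhang}
P.~B. Zhang,
Normalized skew Schur polynomials are Lorentzian,
arXiv:2608.12266.

\end{thebibliography}

\end{document}
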